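# Initial-boundary value problems with square integrable boundary data: asymptotic completeness for the defocusing discrete and continuous nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for the defocusing integrable discrete nonlinear Schrödinger equation on the natural numbers, assuming only that the initial datum is square summable and the boundary datum is square integrable. No smallness, smoothness or decay rate is required. We prove that the solution converges in $\ell^2$ to a solution of the linearizable problem with zero boundary datum. We also show that the unknown boundary value is square integrable, that the global relation has a limit at $T=\infty$, and that this limit determines the mass radiated along each ray. For boundary data with a frequency inside the linear band, square integrability is also necessary. The method applies as well to the defocusing nonlinear Schrödinger equation on the half line with Dirichlet data in $H^1(\mathbb R^+)$. There a comparison of this kind was known for zero initial data and boundary data decaying faster than $t^{-7}$.

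## 1. Introduction and outline

The inverse scattering transform reduces the initial value problem for an integrable equation to a Riemann–Hilbert problem (RHP), from which the long-time behavior can be extracted. See [10] for the nonlinear Schrödinger (NLS) equation and [8, 25] for its integrable discretization. Fokas [13] extended the transform to initial-boundary value problems (IBVPs), and the NLS equation on the half line was treated in this way in [14].

Biondini and Hwang [6] carried the method over to the integrable discrete NLS (IDNLS), or Ablowitz–Ladik, equation [1]. Its defocusing version is
$$i\dot q_n+q_{n+1}-2q_n+q_{n-1}-|q_n|^2(q_{n+1}+q_{n-1})=0,\qquad n\in\mathbb N=\{1,2,\dots\},\tag{1.1}$$
with $q_n(0)$ and $q_0(t)$ given. They represented the solution on a time interval $[0,T]$ through an RHP, derived the global relation, identified linearizable boundary conditions (BCs), and left the long-time asymptotics open. Xia and Fokas [24] then obtained an RHP involving only spectral functions and characterized the unknown boundary value. Linearizable BCs were studied further in [5].

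For a non-linearizable BC the jump matrices depend on a boundary value that is not prescribed, and this value must be controlled for all times before one can let $T\to\infty$. We know of no rigorous long-time result for (1.1) with such a BC. For the NLS equation, decay of the Neumann value was studied in [4]. The closest result to ours is due to Antonopoulou, Chatziafratis and Kamvissis [2]. They take zero initial data and smooth Dirichlet data which, with two derivatives, are $O(t^{-\alpha})$ with $\alpha>7$. They prove that the defocusing solution approaches an odd solution on the line uniformly, with a rate. The focusing Robin problem is treated in [3], under a decay condition and a spectral hypothesis.

Here we obtain the comparison with no decay rate at all. We show that if $q(0)\in\ell^2(\mathbb N)$, $|q_n(0)|<1$ and $q_0\in L^2(\mathbb R^+)$, then there is a solution $u$ of (1.1) with $u_0\equiv0$ such that
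$$\lim_{t\to\infty}\|q(t)-u(t)\|_{\ell^2(\mathbb N)}=0 .\tag{1.2}$$
The odd extension of $u$ solves (1.1) on the integers. Thus every such IBVP is asymptotically an initial value problem, including all its nonlinear phases. (When some $|q_n(0)|>1$, solutions can blow up [16].)

Unlike [2, 3], we do not estimate the drift of the scattering data and then invert an RHP. We connect the forced and unforced solutions by a dressing matrix in the sense of Zakharov and Shabat [26]. This matrix is analytic across the outgoing part of the spectrum, and we prove by a normal family argument that it tends to the identity there. We also use the known link between (1.1) and Schur's algorithm [17, 19, 21], and a lattice version of the pseudoconformal law of Ginibre and Velo [15].

The work is organized as follows. Section 2 treats the linear problem. In section 3 we prove (1.2). Section 4 concerns the spectral functions at $T=\infty$, the sharpness of the hypothesis on $q_0$, and Robin BCs. In section 5 we prove the analogue of (1.2) for the NLS equation. Three technical proofs are placed in the appendices.

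Throughout, we remove a factor $e^{-2it}$ from all the $q_n$, which changes no norm. We write
$$z=re^{i\theta},\qquad \lambda=z+1/z,\qquad \hat q(z)=\sum_{n\ge1}q_nz^n,\qquad \langle f\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}f\,d\theta .$$
The open lower half plane is $\mathbb C_-$, and $\Gamma$ is the part of the unit circle $\mathbb T$ contained in it. Constants $C$ do not depend on $n$, $t$ or $T$.

## 2. Discrete linear Schrödinger equation

For $\dot q_n=i(q_{n+1}+q_{n-1})$ the global relation is $\partial_t\hat q=i(\lambda\hat q+zq_0-q_1)$. On $\mathbb T$ the symmetry $z\to1/z$ eliminates the unknown value $q_1$:
$$\partial_t\Big[e^{-i\lambda t}\big(\hat q(z,t)-\hat q(1/z,t)\big)\Big]=i(z-1/z)\,e^{-i\lambda t}q_0(t).$$
If $q_0\in L^2(\mathbb R^+)$, Plancherel's theorem in $\lambda$ shows that the bracket converges in $L^2(\mathbb T)$. Its limit is the sine transform of the datum of a solution with $u_0\equiv0$, and (1.2) follows. The wave with parameter $z\in\mathbb T$ has velocity $v=-2\sin\theta$, so $\Gamma$ is the outgoing part of the spectrum.

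In the nonlinear problem $q_1$ cannot be eliminated in this way. Moreover, with square integrable data the reflection coefficient need not stay away from modulus one, so the usual stability estimates for the RHP are not available.

## 3. Integrable discrete nonlinear Schrödinger equation

### 3.1. The IBVP and its long-time behavior

With $\rho_n=(1-|q_n|^2)^{1/2}$, the equation is
$$\dot q_n=i\rho_n^2\,(q_{n+1}+q_{n-1}),\qquad n\ge1 .\tag{3.1}$$
We call a sequence *admissible* if it belongs to $\ell^2(\mathbb N)$ and all $|q_n|<1$. We call a solution *unforced* if its boundary datum is zero. Put
$$m_n=-\log\rho_n^2,\qquad j_n=2\,\mathrm{Im}(\bar q_nq_{n+1}),\qquad \tau_n=2|q_n|^2-2\rho_n^2\,\mathrm{Re}(\bar q_{n-1}q_{n+1}).$$
Then (3.1) gives
$$\dot m_n=j_{n-1}-j_n,\qquad \frac{dj_n}{dt}=\tau_n-\tau_{n+1},\qquad n\ge1.\tag{3.2}$$

For locally integrable $q_0$, equation (3.1) is a locally Lipschitz ODE in $\ell^2$ and in $\ell^\infty$. The first identity in (3.2) keeps $|q_n|<1$, and hence $\big|\frac d{dt}\|q\|_2\big|\le2\|q\|_2+|q_0|$. So admissible data give a unique global solution, in both time directions. Its mass $M=\sum_{n\ge1}m_n$ satisfies $\dot M=j_0$.

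**Theorem 1.** *Let $q(0)$ be admissible and $q_0\in L^2(\mathbb R^+)$.*

*(i) Every $q_n$ belongs to $L^2(\mathbb R^+)$, the mass has a finite limit $M_\infty$, and $\|q(t)\|_\infty\to0$.*

*(ii) Let $u^T$ be the unforced solution with $u^T(T)=q(T)$. Every sequence $T_k\to\infty$ has a subsequence along which $u^{T_k}(0)$ converges in $\ell^2$. For every such limit, the corresponding unforced solution $u$ satisfies (1.2).*

The proof occupies the rest of this section.

### 3.2. Eigenfunctions and global relation

**Lax pair.** We use the Ablowitz–Ladik pair in the form $\psi_n=\mathsf L_n\psi_{n+1}$, $\dot\psi_n=\mathsf V_n\psi_n$, where
$$\mathsf L_n=\frac1{\rho_n}\begin{pmatrix}1&\bar q_n\\ zq_n&z\end{pmatrix},\qquad
\mathsf V_n=i\begin{pmatrix}\mu_n&\bar q_n-\bar q_{n-1}/z\\ zq_{n-1}-q_n&\lambda-\mu_n\end{pmatrix},$$
and $\mu_n=\mathrm{Re}(\bar q_{n-1}q_n)$. Direct multiplication shows that (3.1) implies
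$$\dot{\mathsf L}_n=\mathsf V_n\mathsf L_n-\mathsf L_n\mathsf V_{n+1}.\tag{3.3}$$
Also, with $\sigma_1$ the first Pauli matrix,
$$\det\mathsf L_n=z,\qquad \mathrm{tr}\,\mathsf V_n=i\lambda,\qquad \mathsf V_n(1/\bar z)=\sigma_1\overline{\mathsf V_n(z)}\sigma_1+i\bar\lambda\,\mathsf I .\tag{3.4}$$

**Jost solution.** For $|z|<1$ define
$$\psi_n=(a_n,b_n)^t=\lim_{l\to\infty}\mathsf L_n\cdots\mathsf L_l\,e_1,\qquad g_n=b_n/a_n,\qquad N_n=|a_n|^2-|b_n|^2 .$$
We omit the index when $n=1$. The following standard facts are derived in Appendix A. The vector $\psi_n$ is analytic in $z$ and solves both parts of the Lax pair. It satisfies
$$|g_n|\le r,\qquad |g_n|\le\sum_{k\ge n}r^{k-n+1}|q_k|,\qquad N_n\ge N_{n+1}\ge1,\tag{3.5}$$
$$\log a_n^2=\int_{\mathbb T}\frac{\zeta+z}{\zeta-z}\,d\nu_n(\zeta),\qquad \nu_n\ge0,\qquad \nu_n(\mathbb T)=\sum_{k\ge n}m_k,\tag{3.6}$$
$$|\psi_n|,\ \|\mathsf L_1\cdots\mathsf L_n\|\le3\,e^{M/(1-r)} .\tag{3.7}$$
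Finally, $N=1$ a.e. on $\mathbb T$, and
$$d\nu=\log|a|^2\,\frac{d\theta}{2\pi},\qquad \lim_{r\to1}\langle\log N\rangle=0 .\tag{3.8}$$

**Global relation.** The integrated form of $\dot\psi_1=\mathsf V_1\psi_1$ is the global relation, with $q_1$ as the unknown boundary datum. Put $\eta=1/r-r$, so that $\mathrm{Im}\,\lambda=-\eta\sin\theta$ and $z-1/\bar z=-\eta e^{i\theta}$. When $N$ is differentiated, the terms containing $q_1$ cancel:
$$\dot N=2\,\mathrm{Im}\lambda\,|b|^2+2\,\mathrm{Im}\big((z-1/\bar z)q_0a\bar b\big).$$
Therefore
$$\partial_t\log N=-2\eta\,\frac{\sin\theta\,|g|^2+\mathrm{Im}(e^{i\theta}q_0\bar g)}{1-|g|^2},\qquad 1-|g|^2\ge r\eta .\tag{3.9}$$

### 3.3. The unknown boundary datum and the radiation

**Lemma 1.** *We have $\|q_1\|^2_{L^2}\le32M(0)+544\|q_0\|^2_{L^2}$. Moreover $M(t)$ converges, and for each $n\ge1$ the function $q_n$ belongs to $L^2(\mathbb R^+)$ and tends to zero.*

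*Proof.* Multiply (3.9) by $-\sin\theta$ and use $2xy\le x^2+y^2$. This gives
$$\eta\sin^2\theta\,|g|^2\le|q_0|^2/r-\sin\theta\,\partial_t\log N.\tag{3.10}$$
By (3.5) and (3.6), $\log N\ge0$ and $\langle\log N\rangle\le M$.

Since $g=q_1z+O(z^2)$, the first Fourier coefficient of $(e^{2i\theta}-1)g$ is $-rq_1$. Hence $\langle\sin^2\theta\,|g|^2\rangle\ge r^2|q_1|^2/4$.

Take $r=1/2$, average (3.10) in $\theta$ and integrate over $[0,T]$. With $X=\|q_1\|_{L^2(0,T)}$ and $Q=\|q_0\|_{L^2}$ we get
$$\tfrac3{32}X^2\le2Q^2+M(0)+M(T)\le2Q^2+2M(0)+2QX .$$
The estimate follows from $2QX\le X^2/32+32Q^2$.

Then $\dot M=j_0$ is integrable. The function $q_1$ is the boundary datum for the sites $n\ge2$, so by induction every $q_n$ is in $L^2$. Both $|q_n|^2$ and its derivative are then integrable, so $q_n\to0$. ∎

**Lemma 2.** *The measures $\nu(t)$ converge weakly to a measure $\nu_\infty$ of mass $M_\infty$, which is carried by the open arc $\Gamma$.*

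*Proof.* For fixed $z$, $\log N$ is bounded in $t$ by (3.6). So (3.10) gives $g(z,\cdot)\in L^2(\mathbb R^+)$ when $\sin\theta\ne0$. Hence
$$\partial_t\log a=i\mu_1+i(\bar q_1-\bar q_0/z)g$$
is integrable. By Vitali's theorem $a(z,t)\to a_\infty(z)$ in the unit disk, and so $\nu(t)\to\nu_\infty$. Also $g(z,t)\to0$, by (3.5) and Lemma 1.

Let $0<\theta<\pi$. Maximizing (3.9) over $g$ in the numerator gives $\partial_t\log N\le|q_0|^2/(2r\sin\theta)$. Therefore
$$\log|a_\infty(z)|^2\le\log N(z,t)+\frac{\epsilon(t)}{2r\sin\theta},\qquad \epsilon(t)=\int_t^\infty|q_0|^2ds .\tag{3.11}$$
Integrate over $\delta<\theta<\pi-\delta$ and let $r\to1$. By (3.8), this arc has $\nu_\infty$-measure at most $C_\delta\,\epsilon(t)$. Since $t$ is arbitrary, the measure is zero.

It remains to exclude atoms at $\pm1$. Take $\theta=1-r$, multiply (3.11) by $1-r$, and let $r\to1$. By (3.6) the left side tends to $\nu_\infty(\{1\})$. The first term on the right tends to zero, because $N\le|a|^2$ and $\nu(t)$ has no atoms. Thus $\nu_\infty(\{1\})\le\epsilon(t)/2$ for every $t$. The point $-1$ is treated in the same way. ∎

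**Lemma 3.** *As $t\to\infty$, $\|q(t)\|_\infty\to0$ and $|\hat q(e^{i\theta},t)|^2d\theta/2\pi\to\nu_\infty$ weakly. For every bounded continuous $f$,*
$$\sum_{n\ge1}f(n/t)\,|q_n(t)|^2\to\int_\Gamma f(-2\sin\theta)\,d\nu_\infty .\tag{3.12}$$

The proof is in Appendix B. This establishes part (i) of Theorem 1.

### 3.4. Comparison with the unforced problem

**The dressing matrix.** Fix $T$. Let $\mathsf U_n(z,t)$ solve $\dot{\mathsf U}_n=\mathsf V_n\mathsf U_n$ with $\mathsf U_n(z,T)=\mathsf I$. A superscript $u$ marks quantities built from $u^T$. Define
$$\mathsf D_n^T(z,t)=\mathsf U^u_n(z,t)\,\mathsf U_n(z,t)^{-1},\qquad n\ge1,\quad 0\le t\le T .$$
This matrix is analytic for all $z\neq0$. By (3.3), $\mathsf L_n(t)\mathsf U_{n+1}(t)=\mathsf U_n(t)\mathsf L_n(T)$. Since $u^T(T)=q(T)$, it follows that
$$\mathsf D^T_n\mathsf L_n=\mathsf L_n^u\mathsf D^T_{n+1},\qquad \mathsf D^T_n\psi_n=\psi_n^u,\tag{3.13}$$
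the second identity holding for $0<|z|<1$. By (3.4),
$$\det\mathsf D^T_n=1,\qquad \mathsf D^T_n(1/\bar z)=\sigma_1\overline{\mathsf D^T_n(z)}\sigma_1 .\tag{3.14}$$

**Lemma 4.** *On each compact $K\subset\mathbb C_-$, the matrices $\mathsf D_n^T(z,t)$ are bounded uniformly in $n$, $t$ and $T$.*

The point of the lemma is that $K$ may contain part of the unit circle.

*Proof.* The masses of $q(t)$ and $u^T$ are uniformly bounded. By Lemma 1, so are the norms of $q_1$ and $u_1^T$ in $L^2(0,T)$.

Let $z\in K$ and $r<1$, so that $\mathrm{Im}\,\lambda\ge(1-r)/C$. Introduce a second eigenfunction by
$$\phi_1=e^{i\lambda(T-t)}\mathsf U_1e_2,\qquad \phi_{n+1}=z\,\mathsf L_n^{-1}\phi_n,$$
and define $\phi_n^u$ in the same way. Then $\mathsf D_n^T\phi_n=\phi_n^u$. By (3.4), $\det(\psi_n,\phi_n)$ is independent of $n$ and $t$, so it equals $a(z,T)$. Hence
$$\mathsf D^T_n=(\psi_n^u,\phi_n^u)\,\mathrm{adj}(\psi_n,\phi_n)\big/a(z,T),\qquad |a(z,T)|\ge1 .\tag{3.15}$$

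Write $\phi_1=(\phi',\phi'')^t$, and let $B(t)$ be the sum of the moduli of the off-diagonal entries of $\mathsf V_1$. From $\dot\phi_1=(\mathsf V_1-i\lambda)\phi_1$ we obtain
$$-\partial_t|\phi_1|^2\le-2\,\mathrm{Im}\lambda\,|\phi'|^2+2B|\phi'||\phi''|\le\frac{B^2}{2\,\mathrm{Im}\lambda}\,|\phi_1|^2 .\tag{3.16}$$
Since $\|B\|_{L^2(0,T)}\le C$ and $\phi_1=e_2$ at time $T$, we get $|\phi_1|\le e^{C/(1-r)}$.

Next, $\phi_n=\mathrm{adj}(\mathsf L_1\cdots\mathsf L_{n-1})\phi_1$, so by (3.7) the same type of bound holds for $\phi_n$ and $\psi_n$. It holds for $\phi_n^u$ and $\psi_n^u$ too. Using (3.15) inside the circle and (3.14) outside, we find
$$0\le\log\|\mathsf D_n^T(z,t)\|\le\frac{C}{|1-|z||}$$
on every compact subset of $\mathbb C_-$. The function $\log\|\mathsf D^T_n\|$ is subharmonic in all of $\mathbb C_-$. By Appendix C it is therefore locally bounded, with a bound that depends only on these constants. ∎

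**The limit $T\to\infty$.** Fix $T_k\to\infty$. The functions $u_n^T(t)$ are bounded by $1$ and their derivatives by $2$. Along a subsequence they converge, for every $n$ and locally uniformly in $t$, to a solution $u$ of (3.1) with $u_0\equiv0$. By Fatou's lemma $u(t)$ is admissible, with mass at most $M_\infty$. Lemma 3 applied to $u$ gives $\|u(t)\|_\infty\to0$.

For each $t$, Montel's theorem gives a further subsequence, which may depend on $t$. Along it, for all $n$, the matrices $\mathsf D_n^T$ converge in $\mathbb C_-$ and the Jost solutions of $u^T(t)$ converge in the unit disk. Denote the limits by $\mathsf D_n$ and $\tilde\psi_n=\tilde a_n(1,\tilde g_n)^t$.

The matrices $\mathsf D_n$ satisfy Lemma 4, (3.14) and (3.13), with $\mathsf L_n^u$ now built from $u$ and with $\tilde\psi_n$ in place of $\psi_n^u$. The vectors $\tilde\psi_n$ satisfy (3.5) with $u$ in place of $q$. They have a representation as in (3.6) with measures $\tilde\nu_n(t)\ge0$, and $\tilde\nu_1(t)$ has mass $M_\infty$.

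**Lemma 5.** *As $t\to\infty$, $\mathsf D_n(z,t)\to\mathsf I$, uniformly in $n$ and locally uniformly in $z\in\mathbb C_-$.*

*Proof.* Take $t_l\to\infty$ and arbitrary $n_l$. By Lemma 4 we may assume that $\mathsf D_{n_l}(\cdot,t_l)\to\mathsf D$. We may also assume that $\nu_{n_l}(t_l)\to\nu'$ and $\tilde\nu_{n_l}(t_l)\to\nu''$ weakly. We must show that $\mathsf D=\mathsf I$.

By (3.5) and the decay of the sup norms, $g_{n_l}$ and $\tilde g_{n_l}$ tend to zero. So (3.13) gives, in the lower half disk,
$$\mathsf De_1=\alpha e_1,\qquad \alpha(z)=\exp\Big(\frac12\int_{\mathbb T}\frac{\zeta+z}{\zeta-z}\,d(\nu''-\nu')\Big).$$
Thus $\mathsf D_{21}$ vanishes throughout $\mathbb C_-$. By (3.14), $\mathsf D$ is diagonal and $|\mathsf D_{11}|=1$ on $\Gamma$. Hence the Poisson integral of $\nu''-\nu'$ tends to zero locally uniformly at $\Gamma$. This means that
$$\nu''=\nu'\quad\text{on }\Gamma .\tag{3.17}$$

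Suppose first that $n_l\equiv1$. Then $\nu'=\nu_\infty$ is carried by $\Gamma$ and has the same mass as $\nu''$. So (3.17) forces $\nu''=\nu_\infty$. We conclude that $\tilde\nu_1(t)\to\nu_\infty$.

For general $n_l$, (3.5) gives
$$|a_1|^2\ge N_1\ge N_n=|a_n|^2(1-|g_n|^2).$$
In the limit, the Poisson integral of $\nu_\infty-\nu'$ is nonnegative, so $\nu'\le\nu_\infty$. In the same way $\nu''\le\nu_\infty$. Both measures are therefore carried by $\Gamma$, and by (3.17) they coincide. Hence $\alpha\equiv1$ and $\mathsf D=\mathsf I$. ∎

**Convergence in $\ell^2$.** Write $\mathsf D_n=\begin{pmatrix}\alpha_n&\gamma_n\\ \beta_n&\delta_n\end{pmatrix}$ and $\kappa_n=\rho_n/\rho_n^u$. The $(2,1)$ entry of the first relation in (3.13) is
$$\beta_n-z\beta_{n+1}=z(u_n-q_n+\varepsilon_n),$$
$$\varepsilon_n(z)=u_n(\kappa_n\alpha_{n+1}-1)-q_n(\delta_n-1)+(\kappa_n-1)\beta_{n+1}.$$
We have $|\kappa_n-1|\le C(|q_n|^2+|u_n|^2)$. So Lemma 5 and the decay of the sup norms give $\|\varepsilon(z)\|_{\ell^2}\to0$, locally uniformly in $\mathbb C_-$. Multiplying by $z^{n-1}$ and summing, we obtain in the lower half disk
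$$\hat u(z)-\hat q(z)=\beta_1(z)-\sum_{n\ge1}\varepsilon_n(z)z^n .\tag{3.18}$$

Let $J\subset\Gamma$ be a compact arc, and let $\mathcal C\subset\mathbb C_-$ be a contour surrounding it. For $z$ near $J$ with $|z|<1$, Cauchy's formula writes the last sum as
$$\frac1{2\pi i}\oint_{\mathcal C}\frac{1}{w-z}\sum_{n\ge1}\varepsilon_n(w)z^n\,dw .$$
By Minkowski's inequality and Parseval's identity, its $L^2$ norm on the arc $rJ$ is at most $C\sup_{w\in\mathcal C}\|\varepsilon(w)\|_{\ell^2}$, uniformly as $r\to1$. Since also $\beta_1\to0$ near $J$,
$$\|\hat u(t)-\hat q(t)\|_{L^2(J)}\to0 .\tag{3.19}$$

Given $\delta>0$, Lemmas 2 and 3 allow us to choose $J$ so that $\|\hat q(t)\|^2_{L^2(J)}>M_\infty-\delta$ for large $t$, the measure being $d\theta/2\pi$. By (3.19) the same holds for $\hat u$ with $2\delta$. Both $\|q(t)\|_2^2$ and $\|u(t)\|_2^2$ are at most $M_\infty+o(1)$. So the squared norms of $\hat q$ and $\hat u$ outside $J$ are eventually less than $3\delta$. This proves (1.2).

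By (1.2), the mass of $u$ is $\lim\|u(t)\|_2^2=M_\infty$, which is the limit of the masses of the $u^{T_k}$. Componentwise convergence and convergence of the masses imply that $u^{T_k}(t)\to u(t)$ in $\ell^2$ for every $t$. This completes the proof of Theorem 1. It also shows, by (A.1), that $\tilde\psi_n$ is the Jost solution of $u$.

## 4. Spectral functions at $T=\infty$, sharpness and other boundary conditions

### 4.1. The limit of the global relation

For a function $f$ on $\mathbb T$ put $f^\flat(z)=f(\bar z)$. For an unforced solution, $\mathsf V_1$ depends on $z$ only through $\lambda$. On $\mathbb T$ it has trace $i\lambda$, and its flow preserves the form $|a|^2-|b|^2$. Therefore
$$\mathcal A=a\,\overline{a^\flat}-b\,\overline{b^\flat},\qquad \mathcal B=e^{-i\lambda t}\big(a^\flat b-a\,b^\flat\big)\tag{4.1}$$
do not depend on $t$. Up to normalization, these are the scattering coefficients of the odd extension of the solution.

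**Theorem 2.** *Under the hypotheses of Theorem 1, the limits*
$$a_\infty=\lim_{T\to\infty}a(\cdot,T),\qquad b_\infty=\lim_{T\to\infty}e^{-i\lambda T}b(\cdot,T)$$
*exist in measure on $\mathbb T$. The function $b_\infty$ vanishes outside $\Gamma$, and the measure in (3.12) is*
$$d\nu_\infty=\log(1+|b_\infty|^2)\,d\theta/2\pi .$$
*All the solutions $u$ in Theorem 1 have the same scattering coefficients, namely*
$$\mathcal A=a_\infty\overline{a_\infty^\flat},\qquad \mathcal B=a_\infty^\flat b_\infty-a_\infty b_\infty^\flat .\tag{4.2}$$

*Proof.* Consider first the spectral functions of $u$. By Lemma 2 and (3.8), $\log|a^\flat|\to0$ in $L^1(\Gamma)$. So $|a^\flat|\to1$ and $b^\flat\to0$ in measure on $\Gamma$.

From (4.1) and $N=1$ we have
$$\frac{|a|}{2|a^\flat|}\le|\mathcal A|\le2|a||a^\flat| .$$
Thus $\log|\mathcal A|$ is integrable, and $\log|a|$ is uniformly integrable on $\Gamma$. By (4.1), $|a|\to|\mathcal A|$ in measure on $\Gamma$. Hence $\log|a|\to1_\Gamma\log|\mathcal A|$ in $L^1(\mathbb T)$.

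By (3.6), (3.8) and Kolmogorov's weak-type inequality for conjugate functions, $a$ converges in measure to a function $a_\infty$. Then (4.1) gives $e^{-i\lambda t}b\to b_\infty:=1_\Gamma\mathcal B/a_\infty^\flat$. Passing to the limit in (4.1) gives (4.2).

Now consider $q$. On $\Gamma$ we have $\psi=\mathsf D_1^{-1}\psi^u$ a.e., so $\psi-\psi^u\to0$ in measure there by Lemma 5. Outside $\Gamma$, Lemma 2 gives $|a|\to1$ and $b\to0$ in measure. Hence $e^{-i\lambda t}b\to b_\infty$ and $\log|a|\to\log|a_\infty|$ in measure.

The functions $\log|a|$ are nonnegative, and their integrals tend to that of $\log|a_\infty|$, because $q(t)$ and $u$ have the same limiting mass. So they converge in $L^1$. This identifies $\nu_\infty$ and gives $a\to a_\infty$ in measure. ∎

**Remarks.**

- The statement that $b_\infty=0$ outside $\Gamma$ is the global relation at $T=\infty$ on the unit circle. In [6] this relation was obtained without an estimate on the unknown boundary datum.
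- If $b_\infty$ is bounded, then $(\mathcal A,\mathcal B)$ determines $u$ [21, Lecture 3], and $u^T(0)$ converges as $T\to\infty$. On all of $\ell^2(\mathbb Z)$ the scattering map is not injective [21, 23], and we do not claim that $u$ is unique.

### 4.2. Square integrability is necessary

**Theorem 3.** *Let $q(0)$ be admissible and $q_0=e^{i\omega t}h(t)$. Assume that $|\omega|<2$, that $h$ is locally absolutely continuous, that $h\to0$, and that $\dot h\in L^2(\mathbb R^+)$. Then for some $c>0$,*
$$\|q(t)\|_2^2\ge c\int_0^t|h|^2ds-C .$$
*Hence (1.2) holds for some unforced solution if and only if $q_0\in L^2(\mathbb R^+)$.*

*Proof.* Let $P=\sum_{n\ge0}j_n$, so that $|P|\le2|h|+2\|q\|_2^2$. By (3.1) and (3.2),
$$\dot P=\frac{dj_0}{dt}+\tau_1=2|h|^2+2(1-|h|^2)|q_1|^2+2\,\mathrm{Im}\big(\dot{\bar q}_0\,q_1\big).$$
Here $|\dot q_0|\le|\omega||h|+|\dot h|$. Since $|\omega|<2$ and $h\to0$, for large $t$ we have
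$$\dot P\ge2c\,(|h|^2+|q_1|^2)-2|\dot h||q_1|\ge2c|h|^2-C|\dot h|^2 .$$
Integration gives the inequality. Unforced solutions are bounded in $\ell^2$, so the last assertion follows from Theorem 1. ∎

For example, with $h=(1+t)^{-\gamma}$ and $\gamma>0$, (1.2) holds exactly when $\gamma>1/2$. In particular $L^2$ cannot be replaced in Theorem 1 by any $L^p$ with $p>2$.

### 4.3. Dissipative Robin conditions

Robin BCs with a complex coefficient were solved in [6] for the linear equation only. Consider (3.1) with admissible initial datum and
$$q_0=\chi q_1+f(t),\qquad \mathrm{Im}\,\chi>0,\qquad f\in L^2(\mathbb R^+).$$
The solution is global by the argument of section 3.1, and
$$\dot M\le-\mathrm{Im}\chi\,|q_1|^2+|f|^2/\mathrm{Im}\,\chi .$$
Thus $q_1$ and $q_0$ are square integrable, and Theorems 1 and 2 apply to this non-linearizable problem as well.

## 5. Continuum: the nonlinear Schrödinger equation

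Consider
$$iq_t+q_{xx}-2|q|^2q=0,\qquad x>0,\qquad q(0,t)=h(t).\tag{5.1}$$
Suppose that $q(\cdot,0)\in H^2(\mathbb R^+)$, $h\in C^2[0,\infty)$ and $h(0)=q(0,0)$. Carroll and Bu [7] proved that there is then a unique solution in $C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$.

**Theorem 4.** *If in addition $h,\dot h\in L^2(\mathbb R^+)$, there is an odd solution $u\in C(\mathbb R;H^1(\mathbb R))$ of the NLS equation on the line such that*
$$\lim_{t\to\infty}\|q(\cdot,t)-u(\cdot,t)\|_{L^2(\mathbb R^+)}=0 .$$

The proof follows section 3. We give the replacement for each step.

**A priori bounds.** Put
$$h_1=q_x(0,\cdot),\qquad m=|q|^2,\qquad j=2\,\mathrm{Im}(\bar qq_x),\qquad \tau=4|q_x|^2+2m^2-m_{xx},$$
so that $m_t+j_x=0$ and $j_t+\tau_x=0$. Let $M$, $P$ and $H$ be the integrals over $\mathbb R^+$ of $m$, $j$ and $|q_x|^2+m^2$. Then
$$\dot M=2\,\mathrm{Im}(\bar hh_1),\qquad \dot H=-2\,\mathrm{Re}(\dot{\bar h}h_1),\qquad \dot P=\tau(0,t):=2|h_1|^2-2|h|^4-2\,\mathrm{Im}(\bar h\dot h).$$
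Since $|P|\le M+H\le C+C\|h_1\|_{L^2(0,t)}$, the quantities $\|h_1\|_{L^2}$ and $\sup_t\|q(t)\|_{H^1}$ are finite. They are bounded in terms of the $H^1$ norms of the data, and $M(t)$ has a limit $M_\infty$. These bounds are known [2, 4, 7].

**Dispersion.** We use the interaction Morawetz functional [9, 18], namely $I=\int_0^\infty\varphi j\,dx$ with $\varphi=\int_0^xm-\int_x^\infty m$. It is bounded, and
$$\dot I=2\int_0^\infty\big(4m|q_x|^2-j^2+m_x^2+2m^3\big)dx+\big[Pj-M\tau+2mm_x\big]_{x=0}.$$
The computation is valid at the stated regularity, since one integration by parts removes the $x$-derivative from $q_t$.

The boundary terms are integrable in $t$, and $j^2\le4m|q_x|^2$. Thus $q\in L^6(\mathbb R^+\times\mathbb R^+)$. Also $q$ is bounded in $H^1$ and $q_t$ in $H^{-1}$, so $q$ is uniformly continuous in $(x,t)$. It follows that $\|q(t)\|_\infty\to0$, as in [22] for the whole space.

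**Eigenfunctions.** Let $k=\kappa+i\eta$ and $\lambda=-k^2$. The Lax pair is $\psi_x=\mathsf X\psi$, $\psi_t=\mathsf V\psi$, where
$$\mathsf X=-\begin{pmatrix}0&\bar q\\ q&ik\end{pmatrix},\qquad
\mathsf V=\begin{pmatrix}im&i\bar q_x-k\bar q\\ -iq_x-kq&i\lambda-im\end{pmatrix}.$$
For $\eta>0$ let $\psi=(a,b)^t$ be the Jost solution normalized to $e_1$ at $x=\infty$, and define $g$ and $N$ as before. Then
$$N_x=-2\eta|b|^2,\qquad g_x=-ikg-q+\bar qg^2,\qquad \log a=\int_x^\infty\bar qg\,dy .$$
So $N$ decreases to $1$, and $|g|_x\ge\eta|g|-|q|(1-|g|^2)$. Since $g\to0$ as $x\to\infty$, this gives
$$|g|\le\int_x^\infty e^{-\eta(y-x)}|q|\,dy,\qquad \frac1{1-|g|^2}\le1+\frac{\|q\|_\infty}\eta,\qquad |\log a|\le\frac M\eta .$$
In place of (3.6) we have
$$\log a^2=\frac2i\int_{\mathbb R}\frac{d\nu_x(s)}{s-k},\qquad \nu_x\ge0,\qquad \nu_x(\mathbb R)=\int_x^\infty m\,dy .$$
At $x=0$, the nonlinear Plancherel identity $-\frac1{2\pi}\int_{\mathbb R}\log(1-|g|^2)\,ds=M$ holds [11, 20]. As in Appendix A, it shows that $\nu_0$ is absolutely continuous and that $\int\log N\,d\kappa\to0$ as $\eta\to0$.

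**Global relation.** At $x=0$ the Neumann value cancels from $\dot N$, and
$$\partial_t\log N=-4\eta\,\frac{\kappa|g|^2+\mathrm{Im}(h\bar g)}{1-|g|^2}.$$
As in Lemma 2, $g(k,\cdot)\in L^2(\mathbb R^+)$ for $\kappa\neq0$. So $\partial_t\log a=i|h|^2+(i\bar h_1-k\bar h)g$ is integrable, and $\nu_0(t)$ has a vague limit $\nu_\infty$.

For $\kappa>0$ we have $\partial_t\log N\le(\eta+C)|h|^2/\kappa$, which replaces the estimate behind (3.11). Letting $\eta\to0$, first for $\kappa$ in a compact interval and then with $\kappa=\eta$, we find that $\nu_\infty$ is carried by $\Gamma:=(-\infty,0)$.

Let $\hat q(k)=\int_0^\infty e^{ikx}q\,dx$. By the Riccati equation, $g$ differs from $\int_x^\infty e^{ik(y-x)}q\,dy$ by $O(\|q\|_\infty^2)$ in $L^2_x$. Hence
$$\log a=\frac1{2\pi i}\int_{\mathbb R}\frac{|\hat q(s)|^2}{s-k}\,ds+o(1),$$
and $|\hat q|^2ds/2\pi\to\nu_\infty$. These measures are tight, by the $H^1$ bound. So $\nu_\infty(\Gamma)=M_\infty$.

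**Dressing matrix.** Let $q^T$ solve (5.1) with $h$ cut off smoothly on $[T,T+1]$, by a translate of a fixed cutoff. Then $q^T=q$ for $t\le T$. Let $u^T$ be the odd $H^2$ solution on the line that agrees with $q^T$ at time $T+1$. All the bounds above hold for $q^T$ and $u^T$, uniformly in $T$, and the mass of $u^T$ on $\mathbb R^+$ tends to $M_\infty$.

Define $\mathsf D^T(x,t,k)$ from $q^T$ and $u^T$ as in section 3.4, normalized at time $T+1$. It is entire in $k$ and satisfies
$$\mathsf D^T_x=\mathsf X^u\mathsf D^T-\mathsf D^T\mathsf X,\qquad \mathsf D^T\psi=\psi^u,\qquad \det\mathsf D^T=1,\qquad \mathsf D^T(\bar k)=\sigma_1\overline{\mathsf D^T(k)}\sigma_1 .$$

Define $\phi$ at $x=0$ as in Lemma 4, and continue it by $\phi_x=(\mathsf X+ik)\phi$. Then (3.15) holds. For $\kappa<0<\eta$ we have $\mathrm{Im}\,\lambda=2|\kappa|\eta$, so (3.16) holds too. Also
$$\partial_x|\phi|^2\le-2\eta|\phi'|^2+4|q||\phi'||\phi''|\le2|q|^2|\phi|^2/\eta .$$
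Thus $\log\|\mathsf D^T\|\le C/|\eta|$ on compact subsets of the half plane $\kappa<0$. By Appendix C, $\mathsf D^T$ is locally bounded in this half plane, uniformly in $x$, $t$ and $T$.

**Passage to the limit.** Along a subsequence, $u^T$ converges locally uniformly to an odd solution $u\in L^\infty(\mathbb R;H^1)$. By uniqueness in this class, $u\in C(\mathbb R;H^1)$. By Fatou's lemma, its mass on $\mathbb R^+$ is at most $M_\infty$ and it belongs to $L^6$. Hence $\|u(t)\|_\infty\to0$.

For each $t$, take subsequential limits $\mathsf D$ and $\tilde\psi$ as before; the equations in $x$ provide equicontinuity. The proof of Lemma 5 now applies with vague limits of measures. Its first step needs only that $\nu''$ have mass at most $M_\infty=\nu_\infty(\Gamma)$. So $\mathsf D\to\mathsf I$ as $t\to\infty$, uniformly in $x$ and locally uniformly for $\kappa<0$.

The $(2,1)$ entry of the equation for $\mathsf D_x$ is
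$$\beta_x+ik\beta=-(u-q+\varepsilon),\qquad \varepsilon=u(\alpha-1)-q(\delta-1).$$
Therefore
$$\hat u(k)-\hat q(k)=\beta(0,k)-\int_0^\infty e^{ikx}\varepsilon(x,k)\,dx .$$
This replaces (3.18). Cauchy's formula and Plancherel's theorem give (3.19) for every compact interval $J\subset\Gamma$, and the mass argument following (3.19) proves Theorem 4. ∎

## 6. Conclusion

For the defocusing IDNLS equation, any square integrable Dirichlet datum leads asymptotically to a solution of a linearizable problem, whose scattering coefficients are the limits of the spectral functions in the global relation. Theorem 3 shows that the exponent $2$ is sharp. For the NLS equation the same comparison holds with nonzero, unweighted initial data and with no decay rate for the boundary datum.

The method has limits. It gives no rate of convergence, so it does not contain the quantitative estimates of [2] for rapidly decaying data. It does not express $b_\infty$ in closed form in terms of the given data. It also does not cover the focusing case, where solitons prevent the decay of the sup norm used in Lemma 5.

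## Appendix A. Properties of the Jost solution

For a finitely supported sequence, $\psi_n=\mathsf L_n\psi_{n+1}$ is Schur's algorithm:
$$g_n=z\,\frac{q_n+g_{n+1}}{1+\bar q_ng_{n+1}},\qquad \log a_n=\sum_{k\ge n}\Big[\tfrac12m_k+\log(1+\bar q_kg_{k+1})\Big].\tag{A.1}$$
Moreover $|a_n|^2-|b_n/z|^2=N_{n+1}$. The Möbius map in (A.1) preserves the unit disk, and $|g_n|\le r(|q_n|+|g_{n+1}|)$. These facts give (3.5).

For an admissible sequence, the functions $g_n$ of the truncations converge, and $g_n/z$ is the Schur function with parameters $q_n,q_{n+1},\dots$. The series in (A.1) converges by (3.5) and the Cauchy–Schwarz inequality, and it depends continuously on the sequence in $\ell^2$. Since $|a_n|\ge1$, Herglotz's theorem gives (3.6). Thus $|a_n|\le e^{M/(1-r)}$.

Let $\mathsf P=\mathsf L_n\cdots\mathsf L_l$. Its first column is the Jost solution of a truncated sequence. For $|w|<1$, the first entry of $\mathsf P(1,w)^t$ exceeds the second in modulus. Hence
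$$|\mathsf P_{12}|\le|\mathsf P_{11}|,\qquad |\mathsf P_{21}|+|\mathsf P_{22}|\le2|\mathsf P_{11}|,$$
which proves (3.7).

By (3.3), $\dot{\mathsf P}=\mathsf V_n\mathsf P-\mathsf P\mathsf V_{l+1}$. Since $\mathsf V_{l+1}e_1\to0$ boundedly as $l\to\infty$, the Jost solution satisfies $\dot\psi_n=\mathsf V_n\psi_n$.

Szegő's theorem for Schur functions [19, section 2.7] states that $-\langle\log(1-|g|^2)\rangle=M$ on $\mathbb T$. The absolutely continuous part of $\nu$ has density $\log|a|^2\ge-\log(1-|g|^2)$, and $\nu$ has mass $M$. So equality holds a.e., and $\nu$ has no singular part. Finally, for $r<1$,
$$0\le\langle\log N\rangle=M+\langle\log(1-|g|^2)\rangle,$$
and the right side tends to zero as $r\to1$ by Fatou's lemma. This proves (3.8).

## Appendix B. Proof of Lemma 3

**Propagation speed.** Let $f(s)=1/(1+e^{-s})$ and $f_n=f(n-4t-L)$. Since $|f''|\le f'$, we have $f_{n+1}-f_{n-1}\le4f'(n-4t-L)$. Using (3.2) and $|j_n|\le m_n+m_{n+1}$ for $n\ge1$, we get
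$$\frac d{dt}\sum_{n\ge1}f_nm_n\le f(1-L)\,|j_0| .$$
So $\sum_{n\ge4t+L}m_n\to0$ as $L\to\infty$, uniformly in $t$. In particular,
$$\sum_{n\ge5t}m_n\to0\qquad(t\to\infty).\tag{B.1}$$

**A pseudoconformal law.** Let $w$ be smooth and nondecreasing, with $w(\xi)=\xi$ for $\xi\le6$ and $w(\xi)=7$ for $\xi\ge8$. Put $\xi_n=w(n/t)$ and $x_n=|q_n|$. With sums over $n\ge2$, define
$$A=\sum\xi_n^2m_n,\qquad B=\sum\xi_nj_n,\qquad S=\sum\tau_n .$$
Summation by parts in (3.2) gives
$$t\dot A=2B-2A+o(1),\qquad t\dot B=S-B+o(1).\tag{B.2}$$
The errors consist of boundary terms, which vanish by Lemma 1, terms supported where $n\ge5t$, which vanish by (B.1), and terms of order $1/t$.

Compare the coefficients of $z^2$ in (3.6) and (A.1), using $g_n=zq_n+z^2\rho_n^2q_{n+1}+O(z^3)$. This gives
$$\int\bar\zeta^2d\nu=\sum_{n\ge1}\Big(\rho_{n+1}^2\bar q_nq_{n+2}-\tfrac12\bar q_n^2q_{n+1}^2\Big).$$
Hence
$$\int4\sin^2\theta\,d\nu=S+R+2x_1^2,\qquad R=\sum_{n\ge1}\Big[2(m_n-x_n^2)+\mathrm{Re}(\bar q_n^2q_{n+1}^2)\Big].$$
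By Lemma 2 the left side has a limit $E$. From $x_n^4\le2(m_n-x_n^2)\le2x_n^2m_n$ we obtain
$$0\le R\le3M\|q\|_\infty^2 .$$

Set $\Lambda=A-2B+E$. Then
$$\Lambda=(A-2B+S)+R+o(1),\qquad t\dot\Lambda=-2(A-2B+S)+o(1).\tag{B.3}$$

**Positivity.** Put $\Delta_n=q_{n+1}-q_{n-1}$, $\Sigma_n=q_{n+1}+q_{n-1}$ and $c_n=1-x_n^2/2$. We have
$$j_n+j_{n-1}=2\,\mathrm{Im}(\bar q_n\Delta_n),\qquad \tau_n+x_{n+1}^2+x_{n-1}^2-2x_n^2=c_n|\Delta_n|^2+\tfrac12x_n^2|\Sigma_n|^2 .$$
Completing the square with $Y_n=\Delta_n-i\xi_nq_n/c_n$, we find $A-2B+S=F+o(1)$, where
$$F=\sum_{n\ge2}\Big[c_n|Y_n|^2+\tfrac12x_n^2|\Sigma_n|^2+\xi_n^2\big(m_n-x_n^2/c_n\big)\Big].$$
Every term is nonnegative, because $m_n-x_n^2/c_n=\sum_{k\ge1}(1/k-2^{1-k})x_n^{2k}$.

Since $x_{n+1}^2-x_{n-1}^2=\mathrm{Re}(\bar\Sigma_n\Delta_n)$, telescoping and the Cauchy–Schwarz inequality give
$$\|q\|_\infty^4\le\sum_{n\ge2}\big|x_{n+1}^4-x_{n-1}^4\big|\le\sum_{n\ge2}\big(x_{n+1}^2+x_{n-1}^2\big)\big(2|Y_n|+14x_n|\Sigma_n|\big)\le CF^{1/2}.\tag{B.4}$$
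As $F$ is bounded, it follows that $F+R\le CF^{1/4}$. Then (B.3) yields, for some $c>0$,
$$t\dot\Lambda\le-c\,\max(\Lambda,0)^4+o(1).$$
Since $\int^\infty dt/t$ diverges, $\limsup\Lambda\le0$. But $0\le F\le\Lambda+o(1)$, so $F\to0$. By (B.4) and the definition of $F$,
$$\|q\|_\infty\to0,\qquad \sum_{n\ge2}|\Delta_n-i\xi_nq_n|^2\to0 .\tag{B.5}$$

**The Fourier transform.** Fix $|z|<1$ and put $g_n^0=\sum_{k\ge n}z^{k-n+1}q_k$. By (A.1),
$$g_n-z(q_n+g_{n+1})=-\bar q_ng_ng_{n+1}.$$
So $\|g-g^0\|_{\ell^2}=O(\|q\|_\infty)$. Inserting this in (A.1),
$$\log a^2=\|q\|_2^2+2\sum_{n\ge1}\bar q_ng^0_{n+1}+o(1)=\int_{\mathbb T}\frac{\zeta+z}{\zeta-z}\,|\hat q(\zeta)|^2\frac{|d\zeta|}{2\pi}+o(1).$$
Hence $|\hat q|^2d\theta/2\pi\to\nu_\infty$.

**Rays.** Extend $q_n$ and $\xi_n$ by zero to $n\le0$. On $\ell^2(\mathbb Z)$, let $\Xi$ be multiplication by $\xi_n$, and let $(\mathsf vq)_n=-i(q_{n+1}-q_{n-1})$, whose symbol is $-2\sin\theta$. These operators are uniformly bounded, and $\|[\Xi,\mathsf v]\|=O(1/t)$.

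By (B.5), $\|(\Xi-\mathsf v)q\|_2\to0$. By induction, $\|(\Xi^k-\mathsf v^k)q\|_2\to0$ for every $k$. Polynomial approximation, the convergence of $|\hat q|^2$ and (B.1) now give (3.12). ∎

## Appendix C. A bound for subharmonic functions

The following is a simple case of Levinson's log log theorem; see [12]. We recall a standard proof.

*Let $w\ge0$ be continuous and subharmonic near the closure of a disk $\Omega$, with $\int_\Omega\sqrt w\le K$. Let $d(z)$ be the distance from $z$ to $\partial\Omega$. Then $w\le(16K/\pi)^2d^{-4}$ in $\Omega$.*

Let $z_0$ maximize $d^4w$, and put $d_0=d(z_0)$. On the disk with center $z_0$ and radius $d_0/2$ we have $w\le16w(z_0)$, so $w\le4\sqrt{w(z_0)}\sqrt w$. The mean value inequality on this disk gives
$$w(z_0)\le\frac{16K}{\pi d_0^2}\sqrt{w(z_0)},$$
which is the claim. The result applies in sections 3.4 and 5 because $|1-|z||^{-1/2}$ and $|\eta|^{-1/2}$ are locally integrable in the plane.
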